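\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\D{\mathbb D}
\def\Sc{\mathbb S}
\def\ep{\varepsilon}

\begin{document}

\title[An elementary proof of the Steklov zeta inequality]{An elementary proof of the inequality for the zeta function of a planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jollivet and Sharafutdinov showed that the Steklov zeta function of a smooth simply connected planar domain of perimeter $2\pi$ satisfies $\zeta_\Omega(s)\ge2\zeta_R(s)$ for $s\le-1$, and that the difference grows faster than any exponential unless $\Omega$ is a disc. We obtain both statements by one summation by parts from an inequality for the tails of the Steklov spectrum. The proof needs no pseudodifferential calculus, and the only traces in it are traces of finite matrices. Replacing traces by determinants gives a short proof of the inequality for every real $s$.
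\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\Omega$ is a bounded simply connected planar domain, possibly multisheet, with $C^\infty$ boundary of length $L$. Its {\it Dirichlet-to-Neumann operator} $\Lambda_\Omega$ sends a function on $\partial\Omega$ to the outward normal derivative of its harmonic extension. The eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ of this operator form the {\it Steklov spectrum}. For the unit disc $\D$ they are
$$
\mu_j=\lceil j/2\rceil\qquad(j=0,1,\dots).
$$
The classical bounds are $\lambda_1\le2\pi/L$, due to Weinstock \cite{We}, and $\lambda_j\le2\pi j/L$, due to Hersch, Payne and Schiffer \cite{HPS}. At the other end of the spectrum, Rozenblum \cite{Ro} and Edward \cite{E} found that
\begin{equation}\label{asym}
\lambda_j=\frac{2\pi}{L}\mu_j+O(j^{-\infty}),
\end{equation}
where $O(j^{-\infty})$ means $O(j^{-p})$ for every $p$. We will recover \eqref{asym} along the way.

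The {\it zeta function} of $\Omega$ is $\zeta_\Omega(s)=\sum_{j\ge1}\lambda_j^{-s}$ for ${\rm Re}\,s>1$. Thus $\zeta_\D=2\zeta_R$, where $\zeta_R$ is the Riemann zeta function. Put
\begin{equation}\label{psi}
\psi_\Omega(s)=\Big(\frac{L}{2\pi}\Big)^s\zeta_\Omega(-s)-2\zeta_R(-s)
=\sum_{j\ge1}\Big[\Big(\frac{L\lambda_j}{2\pi}\Big)^s-\mu_j^s\Big].
\end{equation}
By \eqref{asym}, the series converges locally uniformly in $\mathbb C$. So it can be differentiated termwise, and it gives the meromorphic continuation of $\zeta_\Omega$. Our subject is the following pair of theorems of Jollivet and Sharafutdinov \cite{JS1}.

\begin{theorem}\label{T1}
For every $s\le-1$, one has $\zeta_\Omega(s)\ge2\big(\frac{L}{2\pi}\big)^s\zeta_R(s)$. Equivalently, $\psi_\Omega\ge0$ on $[1,\infty)$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $\Omega$ is not a round disc. For every $\alpha>0$ there are constants $C,C_1>0$, depending on $\alpha$ and $\Omega$, such that
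\begin{equation}\label{growth}
\psi_\Omega'(s)\ge Ce^{\alpha s}\quad\mbox{and}\quad\psi_\Omega(s)\ge C_1e^{\alpha s}\qquad(s\ge1).
\end{equation}
\end{theorem}

The proof in \cite{JS1} uses the symbol calculus and Seeley's theorem on complex powers \cite{Se} to write $\psi_\Omega(s)$ as the trace of a difference of two operator powers. Jensen's inequality is then applied to every diagonal entry, and a further comparison of two different powers gives the growth. The recent extension of Theorem \ref{T1} to multiply connected domains by Jin and Wang \cite{JW} also rests on pseudodifferential powers and Jensen's inequality. The journal version of \cite{JS1} includes the range $s>1$. A second proof of Theorem \ref{T1}, valid for all real $s$, is given in \cite{JS3}. It deforms the domain to a disc by a nonlinear flow and depends on the compactness arguments of \cite{JS2}.

We work directly with the series \eqref{psi}. We show that, for $L=2\pi$, every tail of $\sum(\lambda_j-\mu_j)$ is non-negative. The parameter $s$ enters only afterwards, through an inequality between numbers.

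As in \cite{JS1}, it is convenient to pass to the circle $\Sc=\partial\D=\{e^{i\theta}\}$. Write $\Lambda=\Lambda_\D$, so that $\Lambda e^{il\theta}=|l|e^{il\theta}$. For a positive function $a\in C^\infty(\Sc)$, let $\lambda_j$ be the eigenvalues of $a\Lambda$, put $L=\int_0^{2\pi}a^{-1}d\theta$, and define $\zeta_a$ and $\psi_a$ as above. Multiplying $a$ by a constant does not change $\psi_a$. We call $a$ {\it round} if $a^{-1}=c|\Psi'|$ on $\Sc$ for some $c>0$ and some conformal automorphism $\Psi$ of $\D$.

\begin{theorem}\label{T3}
For every positive $a\in C^\infty(\Sc)$, one has $\psi_a\ge0$ on $[1,\infty)$. If $a$ is not round, then for every $\alpha>0$ the function $\psi_a$ satisfies \eqref{growth} with some $C,C_1>0$.
\end{theorem}

This contains Theorems \ref{T1} and \ref{T2}. Indeed, a Riemann map $\Phi:\D\to\Omega$ is smooth up to the boundary with $\Phi'\ne0$, and it transforms $\Lambda_\Omega$ into $a\Lambda$ with $a=|\Phi'|^{-1}$. Hence $\psi_\Omega=\psi_a$. If $a$ is round, then the harmonic function $\ln|\Phi'/\Psi'|$ is constant on $\Sc$, so $\Phi$ is an affine function of $\Psi$ and $\Omega$ is a round disc. Taking $\Phi=c\Psi$, we also see that $\psi_a\equiv0$ for every round $a$.

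The version for a Riemannian metric on $\D$ follows as well. In global isothermal coordinates the metric is $\rho\,|dz|^2$, and its Dirichlet-to-Neumann operator is $a\Lambda$ with $a=\rho^{-1/2}|_\Sc$. This function is round exactly when the coordinates can be chosen so that $\rho$ is constant on $\Sc$.

Here is the inequality from which Theorem \ref{T3} will be derived.

\begin{theorem}\label{T4}
Let $a\in C^\infty(\Sc)$ be positive with $L=2\pi$. Then
$$
T_k:=\sum_{j\ge k}(\lambda_j-\mu_j)\ge0\qquad(k=1,2,\dots).
$$
If $a$ is not round, all these inequalities are strict.
\end{theorem}

Theorems \ref{T3} and \ref{T4} are proved in full in Section 2. Section 3 is a supplement, in which the same method gives the main result of \cite{JS3} without any deformation.

\begin{theorem}\label{T5}
If a positive function $a\in C^\infty(\Sc)$ is not round, then $\psi_a(s)>0$ for every real $s\ne0$.
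\end{theorem}

Several ingredients are borrowed. The arc length Fourier basis and part (ii) of Lemma \ref{L1}, including the use of a quotient of two holomorphic functions, come from \cite[Section 2]{JS1}; we reprove what we need. Part (i) is an elementary form of the smoothing property behind \eqref{asym}, and the min--max principle is already used to derive \eqref{asym} in \cite{E}. The matrix prototypes of our trace and determinant inequalities are due to Schur and Weyl, and summation by parts is the standard way to exploit them; see \cite[Chapter II]{B}. For sums over the {\it lowest} Steklov eigenvalues, related estimates appear in \cite{HPS}, and majorization is used in \cite{SY}. The step added here is Lemma \ref{L2}, which makes such matrix arguments available for the tails of the spectrum.

\section{Proof of Theorems \ref{T3} and \ref{T4}}

Normalize $a$ by $L=2\pi$ and introduce the arc length $t=t(\theta)=\int_0^\theta a^{-1}$. We use the scalar product
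$$
(u,v)=\frac1{2\pi}\int_0^{2\pi}u\bar v\,dt=\frac1{2\pi}\int_0^{2\pi}u\bar v\,\frac{d\theta}{a}
$$
and the orthonormal basis
$$
(\varphi_0,\varphi_1,\varphi_2,\dots)=(1,e^{it},e^{-it},e^{2it},e^{-2it},\dots).
$$
Put $A=a\Lambda$ and define $M$ by $M\varphi_j=\mu_j\varphi_j$. Both operators are self-adjoint with domain $H^1(\Sc)$. Their difference $R=A-M$ vanishes on constants and commutes with complex conjugation. Let $D=-i\,d/d\theta$, so that $aD=-i\,d/dt$. For $n\ge1$ we then have $Re^{int}=a(\Lambda-D)e^{int}$, that is,
\begin{equation}\label{R}
Re^{int}=2a\sum_{l\ge1}l\,c_{nl}\,e^{-il\theta},\qquad
c_{nl}=\frac1{2\pi}\int_0^{2\pi}e^{i(nt(\theta)+l\theta)}\,d\theta.
\end{equation}

\begin{lemma}\label{L1}
{\rm(i)} $\|R\varphi_j\|=O(j^{-\infty})$.

{\rm(ii)} The numbers $d_j=(R\varphi_j,\varphi_j)$ are non-negative. Infinitely many of them are positive unless $a$ is round.
\end{lemma}

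\begin{proof}
By complex conjugation, it is enough to consider $\varphi_{2n-1}=e^{int}$.

(i) The derivative of the phase in \eqref{R} is $(n+l)h$, where $h$ is a convex combination of $a^{-1}$ and $1$. The function $1/h$ and each of its derivatives are bounded uniformly in $n$ and $l$. Integrating by parts $p$ times, we get $|c_{nl}|\le C_p(n+l)^{-p}$, and (i) follows.

(ii) Formula \eqref{R} gives $d_{2n-1}=2\sum_{l\ge1}l|c_{nl}|^2\ge0$. If this number is zero, then $e^{int}$ has no negative Fourier modes in $\theta$, so it extends holomorphically to the disc. Suppose that $d_j=0$ for all large $j$. Then, for some $n\ge1$, the functions $e^{int}$ and $e^{i(n+1)t}$ have holomorphic extensions $F$ and $G$. The identity $G^n=F^{n+1}$ holds on $\Sc$, hence in $\D$. Therefore $\Psi=G/F$ satisfies $\Psi^n=F$ and has no poles. Its boundary value $e^{it}$ runs once around $\Sc$, so $\Psi$ is an automorphism of $\D$ by the argument principle. Since $|\Psi'|=dt/d\theta=a^{-1}$ on $\Sc$, the function $a$ is round.
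\end{proof}

We recall two consequences of the min--max principle. First, a self-adjoint perturbation of norm $\delta$ moves the $j$-th eigenvalue by at most $\delta$. Second (Cauchy interlacing), if a Hermitian matrix has eigenvalues $\beta_0\le\dots\le\beta_N$, then the eigenvalues $\gamma_k\le\dots\le\gamma_N$ of a principal submatrix of order $N+1-k$ satisfy $\gamma_j\le\beta_j$.

Let $A_{k,N}$ denote the matrix with entries $(A\varphi_j,\varphi_i)$, $k\le i,j\le N$. The same notation is used for other operators.

\begin{lemma}\label{L2}
There are numbers $\ep_N=O(N^{-\infty})$ with the following properties for all large $N$. One has $|\lambda_N-\mu_N|\le\ep_N$, and for $0\le k\le N$ the eigenvalues $\nu_k\le\dots\le\nu_N$ of $A_{k,N}$ satisfy
$$
\nu_j\le\lambda_j+\ep_N\qquad(k\le j\le N).
$$
\end{lemma}

\begin{proof}
Put $m=\lfloor N/2\rfloor$, let $P$ be the orthogonal projection onto the span of $\varphi_0,\dots,\varphi_m$, and set $B=M+PRP$. By Lemma \ref{L1}(i), the symmetric operator $R$ is bounded, and
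$$
\delta:=\|A-B\|=\|R(I-P)+(I-P)RP\|\le2\sum_{j>m}\|R\varphi_j\|=O(N^{-\infty}).
$$
The range of $P$ is invariant under $B$. The eigenvalues of $B$ there are at most $\mu_m+\|R\|$, which is less than $\mu_N$ for large $N$. For $j>m$ we have $B\varphi_j=\mu_j\varphi_j$. Hence the eigenvalues $\beta_0\le\dots\le\beta_N$ of the matrix $B_{0,N}$ are the lowest $N+1$ eigenvalues of $B$, and $\beta_N=\mu_N$.

Consequently $|\lambda_j-\beta_j|\le\delta$ for $j\le N$, and in particular $|\lambda_N-\mu_N|\le\delta$. The matrix $A_{k,N}$ differs by at most $\delta$ in norm from the principal submatrix $B_{k,N}$ of $B_{0,N}$. So $\nu_j\le\beta_j+\delta\le\lambda_j+2\delta$. Take $\ep_N=2\delta$.
\end{proof}

The first assertion of the lemma is \eqref{asym}. It justifies \eqref{psi} and shows that $T_k=O(k^{-\infty})$.

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{L2}, for $k\ge1$ and large $N$,
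$$
\sum_{j=k}^N(\mu_j+d_j)={\rm Tr}\,A_{k,N}\le\sum_{j=k}^N\lambda_j+N\ep_N.
$$
Letting $N\to\infty$, we obtain $T_k\ge\sum_{j\ge k}d_j$. Now apply Lemma \ref{L1}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $s\ge1$. For $y>0$ we have $y^s-1\ge s(y-1)$ and $y^s\ln y\ge y\ln y\ge y-1$. Take $y=\lambda_j/\mu_j$ with $j\ge1$. Since $\ln\mu_j\ge0$,
$$
\lambda_j^s\ln\lambda_j-\mu_j^s\ln\mu_j
=\mu_j^s\big[(y^s-1)\ln\mu_j+y^s\ln y\big]\ge w_j(\lambda_j-\mu_j),
$$
where $w_j=\mu_j^{s-1}(1+s\ln\mu_j)$. With $w_0=0$, the sequence $w_j$ is non-decreasing and has polynomial growth. Differentiating \eqref{psi} and summing by parts, we find
\begin{equation}\label{abel}
\psi_a'(s)\ge\sum_{j\ge1}w_j(T_j-T_{j+1})=\sum_{k\ge1}(w_k-w_{k-1})T_k.
\end{equation}
Every term on the right is non-negative by Theorem \ref{T4}. As $\psi_a(1)=T_1\ge0$, it follows that $\psi_a\ge0$ on $[1,\infty)$.

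Now let $a$ be non-round, so that all $T_k$ are positive. Given $\alpha>0$, choose an integer $n\ge e^\alpha$ and keep only the term $k=2n+1$ in \eqref{abel}. Here $\mu_k=n+1$ and $\mu_{k-1}=n$, so $w_k-w_{k-1}\ge n^{s-1}\ln(1+1/n)$. Thus
\begin{equation}\label{explicit}
\psi_a'(s)\ge Cn^s\ge Ce^{\alpha s},\qquad C=\frac{\ln(1+1/n)}{n}\,T_{2n+1}>0.
\end{equation}
Integration from $1$ to $s$ gives
$$
\psi_a(s)\ge T_1+\frac C\alpha(e^{\alpha s}-e^\alpha)\ge C_1e^{\alpha s},\qquad
C_1=\min\{T_1e^{-\alpha},\,C/\alpha\}>0.
$$
This proves Theorem \ref{T3}, and with it Theorems \ref{T1} and \ref{T2}.
\end{proof}

\section{Proof of Theorem \ref{T5}}

We keep the normalization and notation of Section 2 and use determinants in place of traces. Put $x_j=\ln(\lambda_j/\mu_j)$ for $j\ge1$ and $X_k=\sum_{j\ge k}x_j$. Both sequences decay faster than any power.

\begin{lemma}\label{L3}
One has $X_k\ge0$ for all $k\ge1$, and $X_1=0$.
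\end{lemma}

The equality $X_1=0$ is the determinant identity of Edward and Wu \cite{EW}, which is thus also reproved.

\begin{proof}
If $H$ and $K$ are Hermitian matrices with $H>0$ and $-H\le K\le H$, then the eigenvalues of $H^{-1/2}KH^{-1/2}$ lie in $[-1,1]$. Hence
\begin{equation}\label{det}
|\det K|\le\det H.
\end{equation}
For a smooth function $u=\sum\hat u_le^{il\theta}$ we have
$$
(Au,u)=\sum|l||\hat u_l|^2,\qquad(aDu,u)=\sum l|\hat u_l|^2.
$$
So, for $k\ge1$, inequality \eqref{det} applies to $H=A_{k,N}$ and $K=(aD)_{k,N}$. The latter matrix is diagonal with entries $\pm\mu_j$. By Lemma \ref{L2},
$$
\mu_k\cdots\mu_N\le\det A_{k,N}\le\lambda_k\cdots\lambda_N\,(1+\ep_N/\lambda_1)^N.
$$
Letting $N\to\infty$ gives $X_k\ge0$.

Next, $A$ and $aD$ are invertible on the orthogonal complement of the constants. If a smooth $u$ lies in this complement, then $f=u/a$ has $\hat f_0=0$, and
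$$
(A^{-1}u,u)=\sum_{l\ne0}\frac{|\hat f_l|^2}{|l|},\qquad
((aD)^{-1}u,u)=\sum_{l\ne0}\frac{|\hat f_l|^2}{l}.
$$
So \eqref{det} also applies to $H=(A^{-1})_{1,N}$ and $K=((aD)^{-1})_{1,N}$. By the min--max principle, the $j$-th largest eigenvalue of this $H$ is at most $1/\lambda_j$. Therefore
$$
(\mu_1\cdots\mu_N)^{-1}\le\det H\le(\lambda_1\cdots\lambda_N)^{-1}
$$
for every $N$, whence $X_1\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Since $T_1>0$, some $x_j$ is nonzero. For any real $s\ne0$, the sequence $v_j=s\mu_j^s$ $(j\ge1)$ is non-decreasing. Using $e^x-1>x$ for $x\ne0$, and then Lemma \ref{L3}, we get
$$
\psi_a(s)=\sum_{j\ge1}\mu_j^s(e^{sx_j}-1)>\sum_{j\ge1}v_jx_j
=v_1X_1+\sum_{k\ge2}(v_k-v_{k-1})X_k\ge0,
$$
as required.
\end{proof}

\section{An open question}

The first inequality in \eqref{explicit} holds for all $n\ge1$ and $s\ge1$, so $n$ may be chosen depending on $s$. A lower bound for the tails $T_k$ would therefore replace \eqref{growth} by an explicit rate of growth. For a domain other than a disc, we have shown only that the tails are positive. We do not know whether they can decay faster than every exponential.

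\end{document}
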